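\documentclass{article}
\usepackage{amsmath, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}

\title{Sequential Auctions without Optimistic-Conservative Bidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hassidim and Mansour showed that a seller facing unit demand buyers can order a sequence of first price auctions so that the outcome is the minimal Walrasian equilibrium. Their uniqueness theorem assumes pure strategies, generic valuations, and a restriction on bids called optimistic conservative bidding. We dispense with all three assumptions. For all unit demand valuations and almost all bid increments, the seller can choose the order and the tie breaking priorities so that every trembling hand perfect equilibrium, pure or mixed, has the same deterministic outcome. For $m$ items and increments at most $\eps$, its prices are within $2m\eps$ of the minimal Walrasian prices. For generic valuations and vanishing increments, the order alone suffices.

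With continuous bids, a tie breaking rule that depends on the tied bid makes every pure subgame perfect equilibrium minimal Walrasian, for all valuations and with no refinement. For mixed equilibria with continuous bids we prove uniqueness under both genericity and optimistic conservative bidding, and show that neither can be dropped.
\end{abstract}

\section{Introduction}

An auction house usually sells its lots one after another. A buyer who wants a single lot must then decide whether to compete now or to wait, and the answer depends on which rivals will still be there later. The order of sale therefore affects both welfare and revenue. We study how well a seller can do by choosing it, when each item is sold in a first price auction and the valuations are commonly known.

Our starting point is the main theorem of Hassidim and Mansour \cite{HM}. For unit demand buyers they give an adaptive selling order under which the minimal Walrasian equilibrium is the only subgame perfect equilibrium (SPE) outcome, subject to three assumptions:
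\begin{enumerate}
\item The buyers are \emph{optimistic conservative}: nobody places a bid which, if it won, would leave him worse off than he is in equilibrium.
\item The strategies are pure, and depend on the past only through the allocation.
\item The valuations are generic.
\end{enumerate}
The first assumption is the most restrictive. In a sequential auction a buyer may have good reason to violate it, since he may want to keep the item from a rival whose victory would hurt him later. Hassidim and Mansour discuss trembling hand perfection as the natural alternative. They set it aside because of existence problems with continuous bids, and note that discrete bids bring difficulties of their own. This leaves the following question.

\smallskip
\noindent{\em Can the seller force the minimal Walrasian outcome in every unit demand market, when the buyers may randomize and are held only to a standard equilibrium notion?}
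\smallskip

Our main result (Theorem~\ref{thm:main}) answers yes for auctions with bid increments. For any valuations and almost any increments, there are an adaptive order and tie breaking priorities under which every perfect equilibrium has, with probability one, exactly the outcome of the simultaneous ascending auction with those increments. The strategies may be mixed and may depend on all earlier bids. The prices are within $2m\eps$ of the minimal Walrasian prices, and the welfare is within $m\eps$ of the optimum.

The main new ingredient is a ranking of the buyers such that nobody is willing to pay more than the equilibrium price to take the current item from a buyer ranked above him. The lowest ranked participant in any bidding war would rather lose it, so wars unravel. This yields, as a conclusion, the upper bound on bids that \cite{HM} obtain from their restriction.

The same idea gives two more results. In the continuous model of \cite{HM}, Theorem~\ref{thm:cont} shows that all pure SPE can be made minimal Walrasian, with no restriction on bids or valuations, if tie breaking may depend on the tied bid. It also extends the theorem of \cite{HM} to all valuations and, for generic valuations, to mixed strategies. Theorem~\ref{thm:order} shows that for generic valuations and small increments the seller needs no control over tie breaking.

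One might hope for a single statement covering continuous bids, mixed strategies and all valuations. Theorem~\ref{thm:counter} shows that it is false, even for optimistic conservative buyers and under every order and tie breaking rule.

\subsection{Related Work}

Paes Leme, Syrgkanis and Tardos \cite{PST} proved that pure SPE exist and that, with unit demand buyers and any order, they obtain half of the optimal welfare. We follow them in treating each round as an auction with externalities. They analyze such an auction by iterated elimination of dominated bids (see also Narayan, Prebet and Vetta \cite{NPV}), and Lemma~\ref{lem:tremble} is a trembling hand counterpart of one elimination step. Feldman, Lucier and Syrgkanis \cite{FLS} conjectured that for single-valued unit demand buyers some order admits an equilibrium with the VCG outcome. Our orders are adaptive, as in \cite{HM}, and we claim nothing about orders fixed in advance. Beyond unit demand, demand reduction causes inefficiency under every order \cite{FLS,HM}.

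Two ideas come directly from \cite{HM}. One is to sell first an item whose winner is not needed to support any other price. The other is the counting argument showing that this winner cannot gain by waiting.

The ascending auction we use as a target is deferred acceptance \cite{GS} with prices \cite{CK,DGS}. Lemma~\ref{lem:cycle} is the familiar improvement cycle argument (see \cite{EE}), and Lemma~\ref{lem:close} is a version of the price bound of Demange, Gale and Sotomayor \cite{DGS}. Kawase, Yamaguchi and Yokoi \cite{KYY} order the offers in a sequential job market so that the SPE gives the worker-optimal stable matching. Their game has perfect information and no money, and its SPE is unique under every order. In ours the bids are simultaneous, and uniqueness is the main difficulty.

\subsection{Paper Organization}

Section~\ref{sec:model} gives the model. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:wal} treats continuous bids and then arbitrary tie breaking. Appendix~\ref{app:limits} contains the counterexamples.

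\section{Model and Preliminaries}\label{sec:model}

\noindent{\bf Basic setting.} There is a set $N$ of $n\ge2$ buyers and a set $M$ of $m$ items. Buyer $i$ has values $v_{ij}\ge0$, values a bundle at its best item, and maximizes expected value minus payments. The items are sold one at a time in first price auctions. Winners stay and may buy again. The seller commits to a \emph{policy}, which chooses the next item and the tie breaking rule as a function of the earlier winners. A \emph{priority list} is the rule that orders the buyers and selects the first of the highest bidders. All bids become public after each round. Strategies may be mixed and may depend on all earlier bids. They are \emph{winner-based} if they depend only on the earlier winners.

Suppose that item $f$ is sold first and buyer $k$ wins it. What remains is an auction for the \emph{residual market of $k$}: item $f$ is deleted, and each $v_{kj}$ becomes $\max(0,v_{kj}-v_{kf})$. If $f$ is not sold we write $k=\bot$ and only delete $f$.

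\smallskip
\noindent{\bf Bids.} With \emph{continuous bids}, any nonnegative number may be bid. With \emph{increments} $\eps_1,\dots,\eps_m>0$, a buyer either passes on item $j$ or bids a positive multiple of $\eps_j$, up to a fixed ceiling larger than all values. An item on which everyone passes is discarded, and we say that its price is $0$.

\smallskip
\noindent{\bf Solution concepts.} Given the later play, each round is a one-shot game. With increments this game is finite. We call an SPE \emph{perfect} if at every history the bids form a trembling hand perfect equilibrium of the one-shot game. That is, they are the limit of completely mixed profiles against each of which every bid in use is a best reply. Perfect equilibria, including winner-based ones, exist by Selten's theorem \cite{Sel} and backward induction.

With continuous bids, a winner-based SPE is \emph{optimistic conservative} \cite{HM} if in every round almost every positive bid $b$ of every buyer has the following property: winning at price $b$, and then continuing in equilibrium, gives him at least his equilibrium payoff.

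\smallskip
\noindent{\bf Walrasian equilibrium.} At prices $q\ge0$, the utility of buyer $i$ is $\max(0,\max_j(v_{ij}-q_j))$, and he \emph{demands} the items that attain it. The prices are \emph{envy-free} if some matching gives every buyer this utility. They are \emph{Walrasian} if, in addition, the unmatched items have price $0$. There is a coordinatewise minimal Walrasian price vector \cite{SS}. At these prices the utility of each buyer is the optimal welfare minus the optimal welfare without him \cite{Leo}. An outcome of the auction is \emph{minimal Walrasian} if its prices and utilities are these. Such an outcome maximizes welfare. The valuations are \emph{generic} if the positive values are linearly independent over $\mathbb{Q}$.

Let $D(T)$ be the set of buyers who demand some item of $T$ at the minimal Walrasian prices. The next lemma is standard (see \cite{MT}).

\begin{lemma}\label{lem:surplus}
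Let $p$ be the minimal Walrasian prices. Every nonempty set $T$ of items with positive prices has $|D(T)|\ge|T|+1$. Every envy-free $q$ satisfies $q\ge p$.
\end{lemma}
\begin{proof}
The winners of $T$ belong to $D(T)$. If nobody else did, the prices in $T$ could be lowered slightly. For the second claim let $T=\{j:q_j<p_j\}$. At prices $q$ every buyer of $D(T)$ must receive an item of $T$, so $T$ is empty.
\end{proof}

\section{Trembling Hand Perfection and Uniqueness}\label{sec:main}

\subsection{The Ascending Auction Outcome}

\begin{definition}
The increments are \emph{strict} if, whenever $a\ge1$ is an integer and $v_{ij}-a\eps_j\ge0$, this number is positive and differs from $v_{ij'}-a'\eps_{j'}$ for all $j'\ne j$ and all integers $a'\ge0$.
\end{definition}

For any valuations, all increment vectors outside countably many hyperplanes are strict. Likewise, any given increments are strict for almost all valuations. Strictness passes to residual markets: the case $a'=0$ shows that the subtraction of $v_{kf}$ creates no zero.

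An \emph{offer} is a triple $(i,j,t)$, where $t<v_{ij}$ is a positive multiple of $\eps_j$. Its utility is $v_{ij}-t$. By strictness, the offers of one buyer have distinct utilities. We rank the offers on each item by price, and equal prices by a fixed order of the buyers. This ranking only serves to define the target outcome.

Let $C$ be any set of offers. A \emph{matching} $\nu\subseteq C$ has at most one offer per buyer and per item. We write $\nu_j$ for its offer on $j$ and $u_i(\nu)$ for the utility of $i$, which is $0$ if he is unmatched. An offer of buyer $i$ in $C$ is \emph{wanted} at $\nu$ if its utility exceeds $u_i(\nu)$. The matching is \emph{fair} if no wanted offer on a matched item $j$ outranks $\nu_j$. It is \emph{stable} if, in addition, no unmatched item has a wanted offer.

There is a stable matching that every buyer weakly prefers to all other stable matchings \cite{GS,CK,HaM}. We call it the \emph{optimal matching} of $C$. It is the outcome of the ascending auction in which each unmatched buyer makes his best offer not yet rejected, and each item keeps its highest ranked offer. The optimal matching of a market is that of the set of all its offers.

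\begin{theorem}\label{thm:main}
For every unit demand market and all strict increments, there is a policy using priority lists under which every perfect equilibrium ends in the optimal matching with probability one. If all increments are at most $\eps$, then every price is within $2m\eps$ of its minimal Walrasian price, and the welfare is within $m\eps$ of the optimum.
\end{theorem}

Let $\mu$ be the optimal matching of a set $C$. An item is \emph{contested} if it has an offer wanted at $\mu$. Such an item is matched. Let $r_j$ be its highest ranked wanted offer, and call the buyer of $r_j$ the \emph{supporter} of $j$. For a set $T$ of contested items, let $B(T)$ consist of their winners and their supporters.

\begin{lemma}\label{lem:cycle}
Every nonempty set $T$ of contested items has $|B(T)|\ge|T|+1$.
\end{lemma}
\begin{proof}
Otherwise the map that sends $j$ to the item won by its supporter maps $T$ into $T$, and so has a cycle. Replace $\mu_j$ by $r_j$ for each $j$ on the cycle. The result is a matching in which the buyers on the cycle are better off and the others are unaffected. Every offer that is wanted now was wanted before, and $r_j$ is no longer wanted. So the new matching is stable, contradicting the optimality of $\mu$.
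\end{proof}

\begin{lemma}\label{lem:compare}
Let $k$ be a buyer or $\bot$, and let $\nu$ be a fair matching of the offers in $C$ that do not belong to $k$. Let $G=\{i\ne k:u_i(\nu)>u_i(\mu)\}$, and let $T$ be the set of items that $G$ receives in $\nu$. Then the items of $T$ are contested and $B(T)\subseteq G\cup\{k\}$. In particular, every buyer weakly prefers $\mu$ to every fair matching of $C$.
\end{lemma}
\begin{proof}
Let $j\in T$. The offer $\nu_j$ is wanted at $\mu$. So $j$ is contested, $r_j$ ranks at least as high as $\nu_j$, and $\mu_j$ ranks higher still. Let $i\notin G\cup\{k\}$. If $i$ supports $j$, then $r_j$ is wanted at $\nu$, so it differs from $\nu_j$ and outranks it. If $i$ wins $j$ in $\mu$, then $\mu_j\notin\nu$ and strictness give $u_i(\nu)<u_i(\mu)$, so $\mu_j$ is wanted at $\nu$. Both cases contradict fairness. For the last claim take $k=\bot$. Then $|B(T)|\le|G|=|T|$, so $T$ is empty by Lemma~\ref{lem:cycle}.
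\end{proof}

From now on $\mu$ is the optimal matching of the whole market, and $u_i=u_i(\mu)$.

\begin{lemma}\label{lem:close}
The matching $\mu$ satisfies the price and welfare bounds of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Let $p$ be the prices in $\mu$, and let $p^*,u^*$ be the minimal Walrasian prices and utilities. Stability gives
\begin{equation}\label{eq:approx}
v_{ij}-p_j\le u_i+\eps\qquad\text{for all } i,j.
\end{equation}
Summing over a welfare maximizing assignment gives the welfare bound.

Suppose that $p_j-p_j^*>2m\eps$ for some $j$. By the pigeonhole principle there is a $\theta\ge0$ such that $T=\{j:p_j-p_j^*>\theta+2\eps\}$ is nonempty and $p_j-p_j^*\le\theta$ outside $T$. For $j\in T$, the winner's offer at price $p_j-\eps_j$ is wanted. So $j$ is contested and $r_j$ has at least this price. Hence every $i\in B(T)$ has some $j\in T$ with $v_{ij}-p_j\ge u_i-\eps$, and so $v_{ij}-p_j^*>u_i+\theta+\eps$. By \eqref{eq:approx}, no item outside $T$ gives him this much at $p^*$. Thus all of $B(T)$ receive items of $T$ in a Walrasian matching, contradicting Lemma~\ref{lem:cycle}.

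If $p_j^*-p_j>2m\eps$ for some $j$, choose $\theta$ and $T$ in the same way for $p^*-p$. By \eqref{eq:approx}, every $i\in D(T)$ has $u_i>u_i^*+\theta$, while items outside $T$ give him at most $u_i^*+\theta$ at $p$. Thus all of $D(T)$ receive items of $T$ in $\mu$, contradicting Lemma~\ref{lem:surplus}.
\end{proof}

\subsection{The Selling Order and the Priority Lists}

Suppose that $f$ is sold first, and let $\mu^k$ be the optimal matching of the residual market of $k$. For $i\ne k$ let $U_i(k)$ be the utility of $i$ in $\mu^k$. Let $U_k(k)$ be $v_{kf}$ plus the residual utility of $k$ in $\mu^k$. These will be the continuation payoffs, before paying for $f$.

The residual market of a buyer $k$ is obtained by deleting $f$, deleting the offers of $k$ with utility at most $v_{kf}$, and subtracting $v_{kf}$ from the utilities of his other offers. We use the following consequence several times.
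\begin{itemize}
\item[($\dagger$)] Let $\nu$ be fair for a set that contains all offers on items other than $f$, and possibly some offers on $f$. If $\nu$ leaves $f$ unmatched or gives it to $k$, then $U_i(k)\ge u_i(\nu)$ for all $i\ne k$.
\end{itemize}
Indeed, remove the deleted offers from $\nu$. If $k$ loses his offer, then it had utility at most $v_{kf}$, so all his surviving offers were already wanted. The result is therefore fair in the residual market, and Lemma~\ref{lem:compare} applies.

\begin{lemma}\label{lem:basic}
For all buyers $i\ne k$,
\begin{equation}\label{eq:basic}
U_i(\bot)\le u_i,\qquad U_i(\bot)\le U_i(k),\qquad v_{if}\le U_i(i)\le\max(v_{if},U_i(\bot)).
\end{equation}
\end{lemma}
\begin{proof}
The matching $\mu^\bot$ is fair in the whole market. This gives the first inequality by Lemma~\ref{lem:compare}, and the second by ($\dagger$). If $i$ is unmatched in $\mu^i$, then $U_i(i)=v_{if}$. Otherwise $\mu^i$ is fair in the market without $f$, where it gives $i$ utility $U_i(i)>v_{if}$. Then $U_i(i)\le U_i(\bot)$ by Lemma~\ref{lem:compare}.
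\end{proof}

If $\mu$ is empty, the seller chooses any item and any list. Otherwise some winner in $\mu$ supports no item. For if all $|\mu|$ winners were supporters, then all matched items would be contested and there would be no other supporters, contradicting Lemma~\ref{lem:cycle}. The seller chooses such a winner $w$ and sells his item $f$ first. Let $\pi$ be the price of $f$ in $\mu$. In the rest of this section $\eps$ stands for $\eps_f$.

\begin{lemma}\label{lem:leaf}
We have $\mu^w=\mu\setminus\{\mu_f\}$. Moreover, $U_w(k)<u_w$ for every $k\ne w$, including $k=\bot$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:compare} to $\mu^k$ with the offer of $k$ removed. As $f\notin T$ and $w$ supports nothing, $w\notin B(T)$. By Lemma~\ref{lem:cycle}, either $G$ is empty or $B(T)=G\cup\{k\}$.

If $k\ne w$, it follows that $w\notin G$. So $U_w(k)\le u_w$, and strictness excludes equality.

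If $k=w$, it follows that $G$ is empty. Together with ($\dagger$) for $\nu=\mu$, this shows that every $i\ne w$ has the same utility, and hence the same offer, in $\mu^w$ and in $\mu$. An offer of $w$ in $\mu^w$ would then be on an item unmatched in $\mu$. Its original utility would exceed $v_{wf}>u_w$, contradicting the stability of $\mu$.
\end{proof}

Say that $i$ \emph{wants $f$ at price $t$} if $v_{if}-t>u_i$. Let $b_i=\pi+\eps$ if $i$ wants $f$ at price $\pi$, and $b_i=\pi$ otherwise. Stability and strictness give
\begin{equation}\label{eq:bi}
v_{if}-b_i<u_i\qquad\text{for all } i\ne w.
\end{equation}
The next lemma is the one that rules out bidding wars.

\begin{lemma}\label{lem:rank}
There is a linear order $\succ$ on the buyers, with $w$ highest, such that $k\succ i$ implies $U_i(k)>U_i(i)-b_i$.
\end{lemma}
\begin{proof}
By \eqref{eq:basic}, it is enough to obtain $U_i(k)>v_{if}-b_i$. For $k=w$ this is \eqref{eq:bi}, since $U_i(w)=u_i$. To build the rest of the order from the top, we show that every nonempty $X\subseteq N\setminus\{w\}$ has a member $k$ for which the inequality holds for all $i\in X\setminus\{k\}$.

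Let $C$ contain all offers on items other than $f$, and the offers $(i,f,b_i)$ with $i\in X$ and $b_i<v_{if}$. Let $\nu$ be the optimal matching of $C$. We claim that $f$ is not contested at $\nu$.

The matching $\mu\setminus\{\mu_f\}$ is fair for the offers in $C$ that do not belong to $w$. Let $G=\{i\ne w:u_i>u_i(\nu)\}$, and let $T$ be the set of items that $G$ receives in $\mu$, so $f\notin T$. Taking winners and supporters with respect to $\nu$, Lemma~\ref{lem:compare} says that the items of $T$ are contested and $B(T)\subseteq G\cup\{w\}$. If $f$ were contested, its winner and its supporter would be buyers $i\in X$ with $u_i(\nu)\le v_{if}-b_i$. By \eqref{eq:bi} they would lie in $G$. Then $|B(T\cup\{f\})|\le|T|+1$, contradicting Lemma~\ref{lem:cycle}.

Thus $u_i(\nu)\ge v_{if}-b_i$ for all $i\in X$. Let $k$ be the winner of $f$ in $\nu$, or any member of $X$ if $f$ is unmatched. By ($\dagger$), $U_i(k)\ge v_{if}-b_i$ for $i\in X\setminus\{k\}$. Strictness excludes equality.
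\end{proof}

The seller's priority list for $f$ is $\succ$, highest first, with at most one buyer $s\ne w$ moved.
\begin{description}
\item[Case 0:] $\pi=\eps$. Nobody is moved.
\item[Case 1:] $\pi>\eps$, and somebody wants $f$ at price $\pi$. Let $s$ be the $\succ$-lowest such buyer, and move him to the end.
\item[Case 2:] $\pi>\eps$, and nobody wants $f$ at price $\pi$. The offer $(w,f,\pi-\eps)$ is wanted, so $f$ has a supporter $s\ne w$, who wants $f$ at price $\pi-\eps$. Move $s$ to the front.
\end{description}
After the round, the seller applies the same rule to the residual market.

\subsection{Proof of Theorem~\ref{thm:main}}

We start with a lemma on a single round. It holds for arbitrary payoffs $U$.

\begin{lemma}\label{lem:tremble}
Consider a one-shot auction with increments and a priority list, where buyer $i$ gets $U_i(i)-t$ if he wins at price $t$, and $U_i(k)$ if $k\ne i$ wins. Fix a trembling hand perfect equilibrium and an allowed bid $a$. Let $X$ be the set of buyers who bid above $a$ with positive probability, and let $i\in X$ use a bid $z>a$. Then there is a buyer $k\ne i$ with $U_i(k)\le U_i(i)-z$ such that either $k\in X$, or $k$ precedes $i$ in the list and bids $a$ with positive probability.
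\end{lemma}
\begin{proof}
Suppose not, and compare the bids $z$ and $a$ against the completely mixed profiles that approach the equilibrium. When $z$ loses, $a$ loses to the same buyer, and the payoffs are equal. The event that $z$ wins has positive probability, and it is a product of one event for each rival. For a rival outside $X$, that event contains all his equilibrium actions. So, conditionally on $z$ winning, the probability that all rivals outside $X$ use equilibrium actions tends to one.

When they do, the bid $a$ either wins at a lower price or loses to a buyer $k$ of one of the two kinds in the statement. In both cases it is strictly better than $z$. There are finitely many payoffs, so $z$ is not a best reply once the trembles are small.
\end{proof}

We prove by induction on $m$ that every perfect equilibrium ends in $\mu$. Lemma~\ref{lem:close} then completes the theorem.

\smallskip
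\noindent{\bf Base case.} Suppose that $\mu$ is empty, which includes the case $m=0$. Then there are no offers, and by strictness every bid exceeds every buyer's value for the item. Working backwards from the last round, every bid is weakly dominated by passing, so everyone passes.

\smallskip
\noindent{\bf Inductive step.} Whatever the bids on $f$, if $k$ wins then the continuation is a perfect equilibrium for the residual market of $k$, and so it ends in $\mu^k$. The first round is therefore the game of Lemma~\ref{lem:tremble}, with the payoffs $U$ defined above. By Lemma~\ref{lem:leaf}, it suffices to show that $w$ wins at price $\pi$ with probability one.

\emph{Nobody bids above $\pi$, and a bid of $\pi$ by $w$ wins for sure.} Given a bid $a$, suppose that the set $X$ of Lemma~\ref{lem:tremble} is nonempty, and let $i$ be its $\succ$-lowest member. If $b_i\le a+\eps$, then by Lemma~\ref{lem:rank} the buyer $k$ given by Lemma~\ref{lem:tremble} satisfies $k\prec i$. So $k\notin X$, and we obtain:
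\begin{itemize}
\item[($*$)] some $k\prec i$ precedes $i$ in the list and bids $a$ with positive probability.
\end{itemize}
The condition $b_i\le a+\eps$ always holds for $a=\pi$.

In Case 0 the list is $\succ$, so ($*$) is impossible. Taking $a=\pi$ shows that nobody bids above $\pi$.

In Case 1, ($*$) forces $i=s$. First take $a=\pi-\eps$. If some buyer $\prec s$ bids at least $\pi$, then $i\prec s$. By the choice of $s$ we have $b_i=\pi$, so ($*$) holds with $i\ne s$, a contradiction. Hence no buyer $\prec s$ bids $\pi$ or more. Now ($*$) is impossible for $a=\pi$, so nobody bids above $\pi$.

In Case 2, all $b_i$ equal $\pi$, and ($*$) forces $k=s$. First take $a=\pi-\eps$. If $s$ bids at least $\pi$, then $s\in X$, while ($*$) gives $s\prec i$. This contradicts the choice of $i$. Hence $s$ bids less than $\pi$. Again ($*$) is impossible for $a=\pi$, so nobody bids above $\pi$.

Finally, $w$ is first in the list, except in Case 2, where he follows only $s$. So by bidding $\pi$ he wins for sure and gets $u_w$.

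\emph{Buyer $w$ does not bid below $\pi$.} Let $\beta$ be the lowest action that $w$ uses, counting a pass as lowest, and suppose that $\beta<\pi$. Losing gives him less than $u_w$, so $\beta$ wins with positive probability. In particular $\beta$ is not a pass, and we are in Case 1 or Case 2. Also, $s$ uses some action $y$ that loses to $w$'s bid $\beta$, and therefore never wins.

Let $z=\beta+\eps$ in Case 1, and $z=\beta$ in Case 2. In both cases $s$ wants $f$ at price $z$. By the position of $s$ in the list, his bid $z$ wins exactly when $w$ bids $\beta$ and no third buyer bids more than $\beta$. This event has positive probability. On it, the action $y$ would let $w$ win, so switching from $y$ to $z$ raises the payoff of $s$ from $U_s(w)=u_s$ to at least $v_{sf}-z>u_s$. Off this event the switch changes nothing. So $y$ is not a best reply, a contradiction. \hfill$\Box$

\medskip
\noindent{\bf Remark:} The proof compares only sure outcomes. It therefore applies unchanged if each buyer maximizes the expectation of any strictly increasing function of value minus payments. It also applies to Selten's extensive form perfection in the game tree of \cite{HM}, whose nodes record only the winners. There, later trembles change each $U_i(k)$ by a vanishing amount, and the comparisons that involve trembles are strict. We make no claim for the variant in which later trembles may depend on earlier losing bids.

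\section{Exact Walrasian Prices}\label{sec:wal}

In this section $p$ and $u_i$ denote the minimal Walrasian prices and utilities, and we fix a Walrasian matching. Given the first item $f$, let $p^k$ be the minimal Walrasian prices in the residual market of $k$. Let $U_i(k)$ be the utility of $i$ at these prices, plus $v_{kf}$ if $i=k$. We write $\bar p$ for the restriction of $p$ to $M\setminus\{f\}$.

The observation ($\dagger$) has the following analogue.
\begin{itemize}
\item[($\ddagger$)] Let $q$ be envy-free in a market obtained by weakly lowering the values for $f$, with a matching that leaves $f$ unmatched or gives it to $k$. Then $p^k\le q$ outside $f$. Hence, for $i\ne k$, $U_i(k)$ is at least the utility of $i$ at $q$.
\end{itemize}
Indeed, let $k$ keep his item if his utility exceeds $v_{kf}$, and leave him unmatched otherwise. This shows that $q$ is envy-free in the residual market, and Lemma~\ref{lem:surplus} applies.

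The inequalities \eqref{eq:basic} hold here too. For the first two, extend $p^\bot$ by a very high price for $f$, and use Lemma~\ref{lem:surplus} and ($\ddagger$). For the last, note that if $i$ has positive residual utility at $p^i$, then $p^i$ is envy-free in the market without $f$.

\subsection{The Selling Order}

When valuations have ties, a buyer other than the intended one may win the first item at the right price. We choose the item so that this does no harm. Let $P$ be the set of items with positive price. A buyer $k$ is \emph{safe} for $f$ if he demands $f$ and $|D(T)\setminus\{k\}|\ge|T|+1$ for every nonempty $T\subseteq P\setminus\{f\}$.

\begin{lemma}\label{lem:choice}
Unless all values are zero, there is an item $f$ whose winner $w$ has $v_{wf}>0$ and is safe for $f$, and such that if $p_f>0$, at most one buyer who demands $f$ is not safe.
\end{lemma}
\begin{proof}
If $P$ is empty, take any matched pair of positive value. Call a nonempty $T\subseteq P$ \emph{tight} if $|D(T)|=|T|+1$. By Lemma~\ref{lem:surplus}, a buyer who demands $f$ is safe unless he lies in $D(T)$ for a tight $T$ with $f\notin T$. If there is no tight set, take any $f\in P$.

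Otherwise, number the buyers so that those who win no item of $P$ come first, and the winner of each $j\in P$ comes after another buyer who demands $j$. This can be done greedily, by applying Lemma~\ref{lem:surplus} to the items of $P$ whose winners are not yet numbered. For a tight $T$, the set $D(T)$ consists of the winners of $T$ and one more buyer $x(T)$. Considering the earliest winner of $T$ shows that $x(T)$ comes before all winners of $T$.

Choose a tight set $T_0$ with $x(T_0)$ as late as possible and, subject to this, minimal under inclusion. Take any $f\in T_0$. Suppose that a winner $k$ of $T_0$ lies in $D(T)$ for a tight $T$ with $f\notin T$. Since $k$ comes after $x(T_0)$, we have $k\ne x(T)$. So $k$ wins an item of $T'=T\cap T_0$. Now
\[|D(T')|\le|D(T)|+|D(T_0)|-|D(T\cup T_0)|\le|T'|+1,\]
so $T'$ is tight. The buyer $x(T')$ lies in $D(T_0)$ and does not come after $x(T_0)$, so he is $x(T_0)$. As $T'$ is a proper subset of $T_0$, this contradicts minimality. Hence, among the buyers who demand $f$, only $x(T_0)$ can fail to be safe.
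\end{proof}

The seller sells this item $f$ first, and continues recursively. If all values are zero, $f$ and $w$ are arbitrary. Put $\pi=p_f$. When $\pi>0$, let $s\ne w$ be a buyer who demands $f$, as given by Lemma~\ref{lem:surplus}. Call a buyer $k\ne w$ \emph{exposed} if $U_i(i)-\pi>U_i(k)$ for some $i\ne k$, that is, if somebody would outbid him at price $\pi$. Call $k$ \emph{good} if $p^k=\bar p$, $U_k(k)=u_k+\pi$, and $U_i(k)=u_i$ for all $i\ne k$. If a good buyer wins at price $\pi$ and the continuation is minimal Walrasian, then so is the whole outcome.

\begin{lemma}\label{lem:stage}
The following hold.
\begin{enumerate}
\item[(a)] Buyer $w$ is good, and $U_w(k)\le u_w$ for all $k\ne w$.
\item[(b)] There is a linear order $\succ$ on the buyers, with $w$ highest, such that $k\succ i$ implies $U_i(k)\ge U_i(i)-\pi$.
\item[(c)] If a buyer $k\ne w$ is not exposed, then $U_i(k)\ge u_i$ for all $i\ne k$. If he is also safe, then he is good.
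\item[(d)] If the valuations are generic, then so are those of every residual market. If in addition they are not all zero, then $\gamma=\min_{k\ne w}(u_w-U_w(k))$ is positive.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_k=\{j\ne f:p^k_j<p_j\}$. Every buyer of $D(T_k)\setminus\{k\}$ receives an item of $T_k$ in the residual market of $k$. Hence $p^k\ge\bar p$ whenever $k$ is safe. Also, if $k$ demands $f$ and $p^k=\bar p$, then his residual utility is zero, and so $U_k(k)=v_{kf}=u_k+\pi$.

(a) By ($\ddagger$) we have $p^w\le\bar p$ and $U_i(w)\ge u_i$. Since $w$ is safe, equality holds, and $w$ is good. If $U_w(k)>u_w$, then $w$ receives an item of $T_k$. So do the buyers of $D(T_k)\setminus\{w,k\}$, of whom there are at least $|T_k|$ because $w$ is safe. This is impossible.

(b) By \eqref{eq:basic}, it is enough to obtain $U_i(k)\ge v_{if}-\pi$, and this holds for $k=w$. Given a nonempty set $X$ of other buyers, change the value for $f$ to $\max(0,v_{if}-\pi)$ for $i\in X$, and to $0$ for the rest. Let $q$ be the minimal Walrasian prices of this market, and let $R=\{j\ne f:q_j>p_j\}$.

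If $q_f>0$, then at least $|R|+2$ buyers demand an item of $R\cup\{f\}$ at $q$. Each of them has utility less than $u_i$ at $q$. So each was originally matched to an item of $R\cup\{f\}$, which is impossible. Hence $q_f=0$, and every $i\in X$ has utility at least $v_{if}-\pi$ at $q$. We may assume that $f$ is unmatched or goes to a member of $X$. Let $k$ be this member, or any member if $f$ is unmatched. By ($\ddagger$), $k$ can be placed above the rest of $X$.

(c) Since $k$ is not exposed, $U_w(k)\ge U_w(w)-\pi=u_w$. Suppose that $R=\{j\ne f:p^k_j>p_j\}$ is nonempty. Then at least $|R|+1$ buyers demand an item of $R$ in the residual market. Let $i$ be one of them, demanding $j\in R$. In terms of the original values, $v_{ij}-p^k_j$ is nonnegative and is the maximum over all items other than $f$. (For $i=k$ this uses $p^k_j>0$.) This maximum is less than $u_i$. So $i\ne w$, and $i$ was originally matched to an item of $R$. There are only $|R|$ such buyers, a contradiction.

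Thus $p^k\le\bar p$. Every $i\notin\{k,w\}$ can still have his original item, so $U_i(k)\ge u_i$. If $k$ is safe, then $p^k=\bar p$, and he is good.

(d) The positive residual values of $k$ are numbers $v_{kj}-v_{kf}$ with distinct $j\ne f$, so independence is preserved. Write $W$ for optimal welfare. Then
\[u_w=v_{wf}+W(N\setminus\{w\},M\setminus\{f\})-W(N\setminus\{w\},M).\]
For $k\ne w$, the number $U_w(k)$ is a difference of two optimal welfares in a market whose values do not involve $v_{wf}$. So $u_w-U_w(k)$ is an integer combination of the positive values in which $v_{wf}$ has coefficient one. It is therefore nonzero, and by (a) it is positive.
\end{proof}

\subsection{Continuous Bids}

Let $L$ be a priority list consisting of five groups, in this order: $w$, the exposed buyers, the buyers who do not demand $f$, the safe buyers, and the rest. Each buyer is placed in the first group that fits him. If $\pi>0$, the last group has at most one member, by Lemma~\ref{lem:choice}.

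\begin{theorem}\label{thm:cont}
Consider any unit demand market with continuous bids, sold in the above order.
\begin{enumerate}
\item[(i)] Break ties at price $\pi$ by $L$, and all other ties in favor of the $\succ$-lowest buyer. Then every pure SPE has a minimal Walrasian outcome.
\item[(ii)] Break all ties by $L$. Then every pure optimistic conservative SPE has a minimal Walrasian outcome. If the valuations are generic, the same holds with probability one for every mixed optimistic conservative SPE.
\end{enumerate}
Under both rules a pure optimistic conservative SPE exists.
\end{theorem}
\begin{proof}
We use induction on $m$, so the continuation payoffs are $U_i(k)$ after all first round bids.

\smallskip
\noindent{\bf Existence.} Let $w$ and $s$ bid $\pi$ and the others bid $0$. (If $\pi=0$, all bid $0$.) Then $w$ wins. A lower bid gives him $U_w(s)\le u_w$. Any other buyer $i$ gets $u_i$, and can change the outcome only by bidding above $\pi$. This does not help, since $U_i(i)\le u_i+\pi$ by \eqref{eq:basic}. The bids are optimistic conservative because $w$ and $s$ demand $f$.

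\smallskip
\noindent{\bf Part (i).} Let $k$ win at price $b$ in a pure equilibrium. If $b>0$, somebody else also bids $b$, since otherwise $k$ would lower his bid. In that case let $\ell$ be the buyer who would win, at price $b$, if $k$ bid $0$. Equilibrium requires
\begin{equation}\label{eq:drop}
U_k(k)-b\ge U_k(\ell).
\end{equation}

If $b>\pi$, then $\ell\succ k$ by the tie breaking rule, and \eqref{eq:drop} contradicts Lemma~\ref{lem:stage}(b). If $b<\pi$ and $k\ne w$, then $w$ gains by bidding slightly above $b$, by Lemma~\ref{lem:stage}(a). If $b<\pi$ and $k=w$, then $s$ gains in the same way, since $U_s(s)\ge v_{sf}=U_s(w)+\pi$.

So $b=\pi$, and it remains to show that $k$ is good. This is clear if $k=w$, which is forced when $\pi=0$. Let $k\ne w$ and $\pi>0$. Buyer $k$ is not exposed, or he would be outbid. Buyer $\ell$ follows $k$ in $L$, so $\ell\ne w$ and $\ell$ is not exposed either. By Lemma~\ref{lem:stage}(c), \eqref{eq:drop} and \eqref{eq:basic},
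\[u_k+\pi\le U_k(k)\le\max(v_{kf},u_k).\]
Hence $k$ demands $f$. As he is not last in $L$, he is safe, and therefore good.

\smallskip
\noindent{\bf Part (ii).} We first show that nobody bids above $\pi$, even in a mixed equilibrium. Optimistic conservative bids are bounded. Let $h$ be the largest point in any buyer's support, and suppose that $h>\pi$. Let $X$ be the set of buyers whose support contains $h$, and choose $a\in(\pi,h)$ above the supports of the others. The $\succ$-lowest member $i$ of $X$ has a bid $z>a$ that is both a best reply and optimistic conservative. By Lemma~\ref{lem:stage}(b), he strictly prefers losing to any member of $X$ to winning at price $z$. If $z$ wins with positive probability, then $a$ is a strictly better bid. If $z$ never wins, then it always loses to members of $X$, and it is not optimistic conservative. Both are contradictions.

For pure equilibria, the cases $b\le\pi$ of part (i) now apply unchanged.

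For mixed equilibria with generic valuations, we are done if $\pi=0$. Let $\pi>0$. Buyer $w$ can secure $u_w$ by bidding $\pi$. Let $F_i$ be the distribution function of the bid of $i$, let $\beta$ be the lowest point in the support of $w$, and suppose that $\beta<\pi$. Winning gives $w$ at most $u_w+\pi$, and losing gives at most $u_w-\gamma$. So each of his best replies $b$ wins with probability $\prod_{i\ne w}F_i(b)\ge\gamma/(\gamma+\pi)$. By right continuity, $F_i(\beta)>0$ for all $i\ne w$. In particular $s$ has a best reply $y\le\beta$, which never wins.

Let $s$ switch from $y$ to $\beta+\eta$. This bid wins with positive probability. Conditionally on its winning, all third buyers bid at most $\beta$ with probability at least $\prod_{i\ne w,s}F_i(\beta)/F_i(\beta+\eta)$, which tends to one as $\eta\to0$. When they do, $s$ takes the item from $w$ and gains at least $\pi-\beta-\eta$. So the switch is profitable for small $\eta$, a contradiction. Hence $w$ bids $\pi$ and wins with probability one.
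\end{proof}

Part (i) relies on exact ties. Theorem~\ref{thm:main} does not, and the next theorem does not rely on the choice of tie breaking at all.

\subsection{Arbitrary Priority Lists}

\begin{theorem}\label{thm:order}
Fix generic unit demand valuations, and sell in the above order. For each $\eps>0$ give all items the increment $\eps$, break ties by arbitrary priority lists that depend on the earlier winners, and take any winner-based perfect equilibrium. As $\eps\to0$, the prices and utilities converge in probability to the minimal Walrasian ones.
\end{theorem}
\begin{proof}
If all values are zero, everyone passes. Otherwise, by induction, the expected continuation payoffs depend only on the winner and equal $U_i(k)+o(1)$. Fix a small $\eta\in(0,\gamma/4)$ and let $\eps\to0$.

Choose an allowed bid $a\in(\pi+\eta/2,\pi+\eta)$ that is not the highest equilibrium bid of any buyer. Then everyone who bids $a$ with positive probability belongs to the set $X$ of Lemma~\ref{lem:tremble}. If $X$ were nonempty, that lemma, applied to the $\succ$-lowest member of $X$, would contradict Lemma~\ref{lem:stage}(b). So all bids are below $a$, and $w$ can secure $u_w-\eta-o(1)$.

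Let $\beta$ be the lowest action of $w$, counting a pass as $0$, and let $\rho$ be the probability that it wins. Since $\beta$ is a best reply,
\begin{equation}\label{eq:rho}
(1-\rho)\gamma\le\rho(\pi-\beta)+\eta+o(1).
\end{equation}
In particular $\rho\ge\rho_0:=\gamma/(2\gamma+2\pi)$.

Suppose that $\beta<\pi-\eta$. Raising the bid from $\beta$ to $\beta+2\eps$ costs $w$ at most $2\eps$, and gains at least $\gamma-o(1)$ whenever it turns a loss into a win. So the latter event has probability $O(\eps)$. Let $E$ be the event that all buyers other than $w$ and $s$ lose to $w$'s bid $\beta$. Let $E'$ be the event that $E$ fails but none of these buyers bids more than $\beta+\eps$. Then $\Pr[E]\ge\rho_0$. Buyer $s$ loses to $\beta$ with probability at least $\rho_0$, independently of $E'$. If he does and $E'$ occurs, the raise turns a loss into a win. Hence $\Pr[E']=O(\eps)$.

Let $s$ switch to $\beta+\eps$ from an equilibrium action that loses to $\beta$, and condition on the bid of $w$. If $\beta+\eps$ does not beat it, nothing changes. Suppose that it does, as happens when $w$ bids $\beta$. On $E$, buyer $s$ takes the item from $w$ and gains at least $\eta-o(1)$. On $E'$ he loses a bounded amount, and elsewhere nothing changes. So the switch is profitable, a contradiction.

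Thus $\beta\ge\pi-\eta$, and \eqref{eq:rho} gives $1-\rho\le2\eta/\gamma+o(1)$. With probability at least $\rho$, buyer $w$ wins at a price within $\eta$ of $\pi$. Since $\eta$ is arbitrary and $w$ is good, the theorem follows.
\end{proof}

\appendix
\section{The Limits of Uniqueness with Continuous Bids}\label{app:limits}

Consider one item and two buyers with values $2$ and $1$, so the minimal Walrasian price is $1$. If ties favor the high buyer, then for every $t\in[1,2]$ it is an equilibrium for both to bid $t$. If ties favor the low buyer, there is no pure equilibrium. So a single priority list does not suffice in Theorem~\ref{thm:cont}(i).

In the same market, let $t\in(1,2)$. Let the high buyer bid $t$, and let the low buyer draw his bid from the distribution function $(2-t)/(2-x)$ on $[0,t]$. This is an equilibrium with price $t$ under every tie breaking rule. So mixed equilibria need a refinement. We now show that they also need genericity.

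\begin{theorem}\label{thm:counter}
There is a market with three items and four unit demand buyers in which, with continuous bids, every policy admits a mixed optimistic conservative SPE that does not maximize welfare.
\end{theorem}
\begin{proof}
The items are $1,2,3$. Each \emph{high} buyer $i\in\{1,2,3\}$ values item $i$ at $9$ and the other two at $10$. Buyer $0$ values every item at $1$. The optimal welfare is $30$. By symmetry, assume that item $1$ is sold first.

For $t\ge1$, say that $A$ \emph{takes the item at $t$ against $B$} if $A$ bids $t$, $B$ bids uniformly in $[t-1,t]$, and the others bid $0$. Suppose that $A$ prefers winning at $t$ to losing to $B$ by a margin $\Delta\ge1$. Then $t$ is his best reply, because $(1-x)(\Delta+x)\le\Delta$ for $x\in[0,1]$. Nobody else can change the outcome without paying at least $t$.

\emph{Third round.} The residual values are integers. At least two buyers hold nothing, so the second highest value $t$ is at least $1$. If the two highest values are equal, two buyers with this value bid it and the others bid $0$. Otherwise the highest buyer takes the item at $t$ against the second.

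\emph{Second round, after a high buyer won.} His residual values are at most $1$. The other two high buyers can be named $A$ and $A'$ so that $A$ values the current item at $10$ and $A'$ values the last item at $10$. Let $A$ take the current item at $1$ against buyer $0$. Both $A$ and $A'$ then get utility $9$, whereas $A$ would get $0$ if buyer $0$ won. Paying at least $1$ now gives $A'$ at most $9$, and gives the remaining two buyers no gain.

\emph{Second round, after buyer $0$ won.} Let $j$ be the current item and $j'$ the last. Buyers $1$ and $j'$ bid $10$, and the others bid $0$. Whichever of the two wins, both end with utility $0$. Nobody gains by paying $10$ or more.

\emph{First round.} Buyer $1$ takes item $1$ at $1$ against buyer $0$. He gets $8$, and would get $0$ if buyer $0$ won. Buyers $2$ and $3$ get $9$, which they cannot exceed after paying at least $1$. Buyer $0$ cannot gain either.

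In every round, winning at any positive bid in use gives the bidder at least his equilibrium payoff. So this is an optimistic conservative SPE under every tie breaking rule, and its welfare is $29$.
\end{proof}

\end{document}
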